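# Correlation inequalities and absence of condensation for strongly interacting dipolar bosons in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The states of dipolar bosons in a one-dimensional optical lattice are usually identified from natural occupations and Glauber functions computed for a few particles. We derive constraints on these quantities that hold for every particle number $N$, lattice depth, filling, dipolar coupling and temperature. For impenetrable bosons with a convex repulsion, such as $g/|x|^3$, the second-order Glauber function obeys a three-term inequality of Ptolemy type, which the Tonks–Girardeau gas saturates. We deduce that no natural occupation exceeds $2N^{\theta}$, with $\theta=\ln 6/\ln 8<0.862$, in any continuous external potential. The same argument gives algebraic decay of the spatially averaged first-order coherence and excludes condensation into any narrow momentum window. In the ground state, the particle number in every interval is sub-Poissonian. No assumption on the compressibility or on a low-energy theory is made.

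## I. Introduction

Dipolar bosons in one dimension are governed by the competition of tunneling, an external lattice and a long-range repulsion. Chatterjee, Tsatsos and Lode [1] followed six such bosons in a triple well from a superfluid to a crystal state. They computed the natural occupations and the Glauber functions, and found that strong repulsion spreads the particles over $N$ orbitals. Related numerical work has supplied an order parameter for this fragmentation [2], separated crystallization from fermionization [3] and treated quenches [4]. Ground-state phase diagrams of the corresponding Hubbard models have also been computed [5].

Much less has been proved for large $N$. For the Tonks–Girardeau gas, which maps onto free fermions [6], Lenard showed that the largest occupation on a ring is $O(\sqrt N)$ [7]. The $\sqrt N$ law has been derived for harmonic traps [8] and argued for general ones [9]. Seiringer and Warzel excluded condensation in this gas when the potential is localizing [10]. With dipolar interactions the fermions are no longer free. The absence of a condensate then rests on harmonic-fluid theory and quantum Monte Carlo data [11–13], or on the argument of Pitaevskii and Stringari, which requires a finite compressibility [14]. We know of no earlier unconditional bound for the dipolar gas, and of none for an interacting gas that is uniform in the external potential.

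This paper gives such a bound. Its origin is an inequality for the second-order Glauber function, which we prove by writing two copies of the system as a gas of planar loops. The method uses the theorem of Karlin and McGregor [15] and the Temperley–Lieb immanants of Rhoades and Skandera [16]. It also uses the observation that the signs of a height function with convex interactions form an Ising ferromagnet [17,18]. Loop representations of quantum chains are well known [19]. What we add is the inequality for interacting wavefunctions and its conversion into a bound on the occupations.

Section II defines the model. Section III states the bound on the natural occupations, and Sec. IV the results for the spatial and momentum correlations. Section V concludes. The two theorems are proved in Appendices A and B.

## II. Model

We consider $N\ge2$ bosons between hard walls at $0$ and $L$. With $\hbar$ and the mass set to one,

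$$
H=\sum_{i=1}^N\Big[-\tfrac12\partial_{x_i}^2+V(x_i)\Big]+\sum_{i<j}w(|x_i-x_j|). \tag{1}
$$

We assume throughout that

1. $V$ is continuous on $[0,L]$;
2. $w:(0,\infty)\to\mathbb R$ is convex and nonincreasing;
3. the wavefunction vanishes when two particles meet.

The first condition admits an optical lattice of any depth and filling, with or without a trap, a second lattice or disorder. The other two hold for the pure dipolar repulsion $w(x)=g/x^3$ at every $g>0$, since finite energy then forces impenetrability. They also hold for the transversally averaged dipolar repulsion [20],

$$
w(x)\propto\int_0^\infty q^2e^{-q^2/2-qx/a_\perp}\,dq ,
$$

combined with an infinite contact repulsion. The case $w=0$ is the Tonks–Girardeau gas.

The penetrable regularization $g/(x^3+\alpha)$, $\alpha>0$, used for the numerics of Ref. [1] is not covered. No bound uniform in $g$ can hold for it, because that model condenses completely as $g\to0$ at fixed $N$.

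Averages $\langle\cdot\rangle$ refer to the ground state or to a canonical Gibbs state at any temperature. With the bosonic field operator $\psi$, we write

$$
\rho^{(1)}(x,x')=\langle\psi^\dagger(x)\psi(x')\rangle,\qquad 
G(x,y|x',y')=\langle\psi^\dagger(x)\psi^\dagger(y)\psi(y')\psi(x')\rangle ,
$$

and $\rho(x)=\rho^{(1)}(x,x)$. The operator $\hat N_I$ counts the particles in an interval $I$, and $N_I=\langle\hat N_I\rangle$.

## III. Natural occupations and the absence of condensation

The natural occupations $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of $\rho^{(1)}$, and they sum to $N$. Condensation means that $\lambda_1$ is of order $N$ [21]. For an orbital $f$, let $a(f)=\int\bar f\,\psi$.

**Theorem 1.** *Let $\theta=\ln6/\ln8=0.8616\ldots$ For every interval $I\subset(0,L)$ and every normalized orbital $f$ supported in $I$,*

$$
\langle a^\dagger(f)a(f)\rangle\le 2N_I^{\theta}. \tag{2}
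$$

*In particular, $\lambda_1\le2N^\theta$.*

The constants do not depend on $V$, $w$, $L$ or the temperature. Hence no choice of lattice, trap or coupling produces a condensate at large $N$, even if these parameters are tuned with $N$. This includes incommensurate fillings and the transition points between phases, where a finite compressibility cannot be taken for granted.

Two consequences concern the diagnostics of Refs. [1,2]. The order parameter of Ref. [2] satisfies

$$
\Delta=\sum_j(\lambda_j/N)^2\le\lambda_1/N\le 2N^{-(1-\theta)} .
$$

Moreover, any $M$ orbitals hold at most $2MN^\theta$ particles on average. A multiconfigurational calculation therefore needs at least $N^{1-\theta}/4$ orbitals to accommodate half of them.

The mechanism is the following. In a uniform condensate, $G(x,y|x',y')$ takes the same value however four distant points are divided into two pairs. Theorem 2 below says that one of the three pairings is at least as large as the other two together. The phases of neighboring parts of the cloud therefore cannot be aligned. Appendix B shows that a fixed fraction of the coherence is lost whenever eight adjacent blocks are merged, and iterating this loss gives Eq. (2).

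## IV. Correlation functions

### A. Spatial first-order correlations

Let $g^{(1)}(x,x')=\rho^{(1)}(x,x')/\sqrt{\rho(x)\rho(x')}$. It is nonnegative, because the ground state and the kernel of $e^{-\beta H}$ are. Choosing $f=\sqrt{\rho/N_I}$ on $I$ in Eq. (2) gives

$$
\frac1{N_I^2}\int_I\!\int_I\rho(x)\rho(x')\,g^{(1)}(x,x')\,dx\,dx'\le 2N_I^{-(1-\theta)} . \tag{3}
$$

The mean coherence across a region thus falls at least algebraically with the number of particles that the region contains.

### B. Spatial second-order correlations

For $x_1<x_2<x_3<x_4$, abbreviate $G_{13|24}=G(x_1,x_3|x_2,x_4)$, and similarly for the other pairings.

**Theorem 2.** *(a) In the ground state and at every temperature,*

$$
G_{13|24}\ \ge\ G_{12|34}+G_{14|23}, \tag{4}
$$

*with equality if $w=0$. The ground state $\Psi\ge0$ obeys the same inequality pointwise: for any positions $S$ of the other $N-2$ particles,*

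$$
\Psi(x_1,x_3,S)\Psi(x_2,x_4,S)\ge\Psi(x_1,x_2,S)\Psi(x_3,x_4,S)+\Psi(x_1,x_4,S)\Psi(x_2,x_3,S). \tag{5}
$$

*(b) In the ground state, adjacent intervals $I,J$ satisfy*

$$
\operatorname{Cov}(\hat N_I,\hat N_J)\le0, \tag{6}
$$

*and every interval satisfies*

$$
\langle\hat N_I(\hat N_I-1)\rangle\le N_I^2 . \tag{7}
$$

The three terms of Eq. (4) have the same Glauber denominator $\prod_i\sqrt{\rho(x_i)}$, so the inequality also holds for the normalized function. For $w=0$, Eq. (5) reduces to the Plücker relation of a Slater determinant. The content of the theorem is that convex repulsion can break this relation in only one direction.

Equation (7) says that the density-weighted mean of $g^{(2)}(x,y)=G(x,y|x,y)/\rho(x)\rho(y)$ over any square $I\times I$ is at most one. The antibunching seen within single wells in Ref. [1] therefore holds, in this averaged sense, on every interval. (The normalization of $g^{(2)}$ in Ref. [1] is larger than ours by $N/(N-1)$.)

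Equation (4) also constrains any Luttinger-liquid description. Suppose that the gas has the harmonic-fluid asymptotics [11] with parameter $K$. With $x_{ij}=|x_i-x_j|$, Eq. (4) then becomes

$$
(x_{13}x_{24})^{1/K}\ge(x_{12}x_{34})^{1/K}+(x_{14}x_{23})^{1/K}.
$$

By Ptolemy's identity $x_{13}x_{24}=x_{12}x_{34}+x_{14}x_{23}$, this is equivalent to $K\le1$. This remark is conditional on the asymptotics and is not used in any proof.

### C. Momentum correlations

The momentum distribution is $n(k)=(2\pi)^{-1}\iint e^{ik(x-x')}\rho^{(1)}(x,x')\,dx\,dx'$, with $\int n=N$. For every $q$ and every $\kappa>0$,

$$
\frac1N\int_{|k-q|\le\kappa}n(k)\,dk\le\frac{\pi^2}{2}\Big(\frac1N+\frac{\kappa L}{\pi N}\Big)^{1-\theta}. \tag{8}
$$

To see this, put $\ell=\pi/\kappa$, and let $f_s(x)=e^{iqx}$ on $I_s=(s,s+\ell)\cap(0,L)$ and zero elsewhere. Fourier transformation gives

$$
\int ds\,\langle a^\dagger(f_s)a(f_s)\rangle=\int dk\,n(k)\,\frac{4\sin^2[(k-q)\ell/2]}{(k-q)^2}\ge\frac{4\ell^2}{\pi^2}\int_{|k-q|\le\kappa}n(k)\,dk .
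$$

By Eq. (2), the left side is at most $2\ell\int_{-\ell}^{L}N_{I_s}^\theta\,ds$. Since $\int N_{I_s}\,ds=N\ell$, Jensen's inequality bounds this by $2\ell(L+\ell)^{1-\theta}(N\ell)^\theta$. This proves Eq. (8).

In the thermodynamic limit at fixed density, the momentum distribution therefore has no delta peak, either at $k=0$ or at a reciprocal lattice vector.

## V. Conclusions

We have shown that impenetrable bosons with a convex repulsion satisfy the Glauber inequality (4) in every continuous one-dimensional potential and at every temperature. As a result, strongly interacting dipolar bosons never condense: their largest natural occupation is at most $2N^{0.862}$. This turns the loss of coherence observed for a few particles in Ref. [1] into a quantitative statement for lattices of any size and filling.

Inequality (4) is sharp, but we do not expect the exponent in Theorem 1 to be. The Tonks–Girardeau gas suggests that the optimal value is $1/2$, and we have not proved this. Our bound improves on the trivial $\lambda_1\le N$ only for $N$ above about 150. It also does not distinguish the Mott insulator from the crystal, in both of which the occupations are expected to be far smaller. Rings and penetrable interactions would require further work.

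## Appendix A: Two-copy representation and proof of Theorem 2

### 1. Imaginary-time kernels

We identify symmetric wavefunctions with functions on $\Lambda=\{0<x_1<\dots<x_N<L\}$. Then $H$ is the form sum of the Dirichlet operator $-\frac12\Delta$ on $\Lambda$ and the total potential energy $U$. The function $U$ is continuous on $\Lambda$ and bounded below.

Let $p_\varepsilon$ be the Dirichlet heat kernel of $(0,L)$. By Ref. [15], the Dirichlet heat kernel of $\Lambda$ is

$$
P_\varepsilon(X,X')=\det[p_\varepsilon(x_i,x'_j)] .
$$

In particular, all minors of $[p_\varepsilon(z_i,z'_j)]$ are nonnegative when the $z_i$ and the $z'_j$ are in nondecreasing order.

Fix $Y\in\Lambda$, $t>0$ and $n\ge2$. With $\varepsilon=t/n$, $X^0=Y$ and $X^n=X$, define

$$
\Phi_n(X)=\int\prod_{m=1}^{n}P_\varepsilon(X^m,X^{m-1})\prod_{m=1}^{n-1}e^{-\varepsilon U(X^m)}\,dX^m . \tag{A1}
$$

This equals $P_t(X,Y)$ times an average of $\exp[-\varepsilon\sum_mU(X^m)]$ over Brownian bridges that stay in $\Lambda$. Each bridge is continuous, so the Riemann sums converge. By the Feynman–Kac formula [22], $\Phi_n$ converges pointwise and boundedly to

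$$
\Phi_{t,Y}(X)=e^{-tH}(X,Y)>0 .
$$

We first prove Eq. (5) for $\Phi_n$, and Eq. (6) for the probability density proportional to $\Phi_n^2$.

### 2. Planar diagrams

Draw the rows of a $2N\times2N$ matrix $\mathsf M$ as points on the upper edge of a strip, and its columns as points on the lower edge. Color each point $+$ or $-$, with equally many $+$ on the two edges. Call a noncrossing perfect matching $\tau$ of these $4N$ points *compatible* with the coloring if its arcs can be oriented to run upward at every $+$ and downward at every $-$.

We use the following theorem of Rhoades and Skandera [16]; the identity is their Proposition 4.3 and is reproved in Ref. [23]. There are polynomials $\operatorname{Imm}_\tau(\mathsf M)$, independent of the coloring, such that

$$
\det\mathsf M_{++}\,\det\mathsf M_{--}=\sum_{\tau\ \text{compatible}}\operatorname{Imm}_\tau(\mathsf M). \tag{A2}
$$

Here $\mathsf M_{\pm\pm}$ is the submatrix formed by the rows and columns of one color. Moreover, $\operatorname{Imm}_\tau(\mathsf M)\ge0$ whenever all minors of $\mathsf M$ are nonnegative.

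Suppose that such a matrix has two equal neighboring rows, or two equal neighboring columns. Then $\operatorname{Imm}_\tau(\mathsf M)=0$ unless $\tau$ joins them. Indeed, if they lie on different arcs, some compatible coloring gives them the same color. The left side of Eq. (A2) then vanishes, and so does each nonnegative term on the right.

Now multiply two copies of the integral (A1), with paths $X^m$ and $\tilde X^m$. At each intermediate level $m$, merge the two configurations into an ordered tuple $Z^m=(z_1<\dots<z_{2N})$. Set $\sigma_i=+1$ for points of the first copy and $\sigma_i=-1$ for points of the second. Integration over $X^m$ and $\tilde X^m$ becomes integration over $Z^m$ and summation over colorings with $\sum_i\sigma_i=0$.

At the first and last levels, a point shared by both copies is listed twice and colored $(+,-)$. Apply Eq. (A2) to each time step, with $\mathsf M=[p_\varepsilon(z^m_i,z^{m-1}_j)]$.

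We call a choice of all the $Z^m$ and all the matchings $\tau_m$ a *diagram*. Its weight $\prod_m\operatorname{Imm}_{\tau_m}$ is nonnegative and independent of the colors. In a diagram of nonzero weight, each doubled point is joined to its twin, and we erase these arcs. Stacking the strips then gives disjoint curves in a rectangle. They are closed loops, together with arcs that end at the unshared points of the last level. The compatible colorings are exactly the orientations of these curves. The constraint $\sum_i\sigma_i=0$ is automatic, since a compatible matching preserves this sum from one level to the next.

Each curve separates the rectangle into two parts. The graph whose vertices are the complementary regions, and whose edges are the curves, is therefore a tree. An orientation of the curves is equivalent to an integer height $h$ on this tree, defined up to a constant, that increases by one when a curve is crossed from its left to its right. We set $h=0$ in the region touching the walls. At each level, the height at position $s$ is then

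$$
h(s)=\sum_{z_i\le s}\sigma_i .
$$

### 3. The interaction as a function of the height

At a fixed intermediate level,

$$
U(X)+U(\tilde X)=\sum_iV(z_i)+\frac12\sum_{i<j}w(z_j-z_i)(1+\sigma_i\sigma_j).
$$

Only finitely many values of $w$ occur here. Since $w$ is convex and nonincreasing, linear interpolation represents them as a finite sum

$$
w(x)=c_0+\sum_rc_r\,(r-x)_+,\qquad c_r\ge0 .
$$

The quantity $(r-|z_i-z_j|)_+$ is the measure of the set of $s$ for which both points lie in $(s,s+r]$. Using $\sum_i\sigma_i=0$, we obtain

$$
U(X)+U(\tilde X)=C(Z)+\frac14\sum_rc_r\int_{\mathbb R}[h(s+r)-h(s)]^2\,ds , \tag{A3}
$$

where $C(Z)$ does not depend on the colors. Within a fixed diagram, the weight of an orientation is therefore proportional to

$$
\omega(h)=\exp\Big[-\sum_{u,v}b_{uv}(h_u-h_v)^2\Big],\qquad b_{uv}\ge0,
$$

where $u,v$ run over the regions. The external potential has dropped out of this weight, which is why our results are uniform in $V$.

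**Lemma.** *For any three regions $u,c,v$, the sum over all orientations satisfies*

$$
\sum_h\omega(h)\,(h_u-h_c)(h_v-h_c)\ge0 . \tag{A4}
$$

*Proof.* Shift the heights so that $h_c=0$, and fix the function $|h|$. The sign of $h$ is constant on each connected component of $\{h\neq0\}$ in the tree, and these signs can be chosen freely. The weight is a positive function of $|h|$ times $\exp(2\sum b_{u'v'}h_{u'}h_{v'})$. Expanding the exponential writes $\omega(h)h_uh_v$ as a series of monomials in the signs with nonnegative coefficients. Each monomial has a nonnegative sum over the signs. ∎

The last step is Griffiths' first inequality [24].

### 4. The Ptolemy inequality

We may assume that $x_1,\dots,x_4$ and the points of $S$ are distinct, since otherwise Eq. (5) is trivial. The three products in Eq. (5) have the same merged tuple at the last level. They differ only in the colors of $x_1,\dots,x_4$, which are $(+-+-)$, $(++--)$ and $(+--+)$, respectively.

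Fix a diagram, and let $W(\sigma)$ be the sum of $\omega(h)$ over the orientations that give these four points the colors $\sigma$. Reversing all curves shows that $W(-\sigma)=W(\sigma)$. Let $R_0,\dots,R_4$ be the regions along the five segments into which the four points cut the top edge. Then $h_{R_j}-h_{R_{j-1}}=\sigma_j$. Planarity leaves two ways to join the four points.

*The arcs join $x_1$ to $x_2$ and $x_3$ to $x_4$.* Then $W(++--)=0$. For $(u,c,v)=(R_1,R_2,R_3)$, the product in Eq. (A4) is $-\sigma_2\sigma_3$. The lemma gives $W(+-+-)\ge W(+--+)$.

*The arcs join $x_1$ to $x_4$ and $x_2$ to $x_3$.* Then $W(+--+)=0$. For $(u,c,v)=(R_0,R_1,R_2)$, the product is $-\sigma_1\sigma_2$. The lemma gives $W(+-+-)\ge W(++--)$.

In both cases,

$$
W(+-+-)\ge W(++--)+W(+--+).
$$

If $w=0$, then $\omega$ is constant and equality holds. Summing and integrating over the diagrams proves Eq. (5) for $\Phi_n$.

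### 5. Number fluctuations

The function $\Phi_n(X)^2$ is a path integral of $2n$ steps from $Y$ back to $Y$. It passes through $X$ at the middle level, which carries no potential factor. Apply the construction above to two copies of this integral, and integrate over the middle level too. All curves are now closed, and all orientations are summed over.

The middle level carries two independent samples from the density proportional to $\Phi_n^2$. For $I=(s_1,s_2]$ and $J=(s_2,s_3]$, the heights at that level therefore satisfy

$$
2\operatorname{Cov}(\hat N_I,\hat N_J)=-\mathbb E\big[(h(s_1)-h(s_2))(h(s_3)-h(s_2))\big].
$$

The right side is nonpositive by the lemma, applied in each diagram. This proves Eq. (6) for $\Phi_n$.

### 6. Ground state and Gibbs states

Equations (5) and (6) survive the limit $n\to\infty$, so they hold for every $\Phi_{t,Y}$.

The ground state $\Psi$, of energy $E_0$, is unique and positive on $\Lambda$, and the spectrum is discrete. Hence $e^{tE_0}\Phi_{t,Y}$ converges to a positive multiple of $\Psi$ in $L^2$ as $t\to\infty$. The convergence is also uniform, because $e^{-H}$ has a bounded kernel. Thus $\Psi$ satisfies Eqs. (5) and (6).

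Equation (7) follows from Eq. (6) in any of these states. Split $I$ into equal subintervals $I_j$. Adding them one at a time gives

$$
\operatorname{Var}\hat N_I\le\sum_j\operatorname{Var}\hat N_{I_j}\le\sum_j\langle\hat N_{I_j}^2\rangle .
$$

As the mesh tends to zero, the last sum tends to $N_I$ by bounded convergence, because the particle positions are almost surely distinct. So $\operatorname{Var}\hat N_I\le N_I$, which is Eq. (7).

Integrating Eq. (5) over $S$ gives Eq. (4) for each of these pure states. Finally,

$$
e^{-\beta H}=\int_\Lambda dY\,|\Phi_{\beta/2,Y}\rangle\langle\Phi_{\beta/2,Y}| . \tag{A5}
$$

Equation (4) is linear in the state, so it holds for Gibbs states. This proves Theorem 2. ∎

## Appendix B: Proof of Theorem 1

It suffices to treat a normalized wavefunction that is nonnegative and satisfies Eqs. (5) and (7). By Appendix A, this covers the ground state and every normalized $\Phi_{t,Y}$. The Gibbs case then follows from Eq. (A5) and the concavity of $N_I\mapsto N_I^\theta$.

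In such a state, $\rho^{(1)}$ and $G$ are nonnegative. Replacing $f$ by $|f|$ can only increase the left side of Eq. (2), so we take $f\ge0$. For an interval $J\subset I$, define

$$
a_J=\int_Jf\psi,\qquad \mu_J=\int_Jf^2,\qquad 
A_J=\frac1{2i}\int_J\!\int_J\operatorname{sgn}(y-x)f(x)f(y)\,\psi^\dagger(x)\psi(y)\,dx\,dy .
$$

The operator $A_J$ is self-adjoint, and can be regarded as a smeared current. We shall estimate the fourth moment

$$
F(J)=\langle a_J^2a_J^{\dagger2}\rangle=\langle a_J^{\dagger2}a_J^2\rangle+4\mu_J\langle a_J^\dagger a_J\rangle+2\mu_J^2 . \tag{B1}
$$

Below, $\int_<$ denotes integration over $x_1<x_2<x_3<x_4$ with weight $\prod_if(x_i)$.

### 1. Two disjoint blocks

Let $J$ lie to the left of $J'$. With $x_1,x_2\in J$ and $x_3,x_4\in J'$, the definitions give

$$
\langle a_J^{\dagger2}a_{J'}^2\rangle=4\int_<G_{12|34},\qquad 
\langle A_JA_{J'}\rangle=-\frac12\int_<\big(G_{13|24}-G_{14|23}\big).
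$$

Equation (4) therefore implies

$$
\langle a_J^{\dagger2}a_{J'}^2\rangle\le-8\langle A_JA_{J'}\rangle . \tag{B2}
$$

Both sides are symmetric in $J$ and $J'$.

### 2. A single block

Now let all four points lie in $J$. There are six ways to choose the two ordered points that carry the creation operators. Each arises from four assignments of the integration variables.

In the normal-ordered square of $A_J$, the products of the two sign factors over these four assignments sum to $4$ for the choices $\{1,2\}$ and $\{3,4\}$. They sum to $-4$ for $\{1,4\}$ and $\{2,3\}$, and to $0$ for $\{1,3\}$ and $\{2,4\}$. Hence

$$
\langle:\!A_J^2\!:\rangle=2\int_<\big(G_{14|23}-G_{12|34}\big),\qquad
\langle a_J^{\dagger2}a_J^2\rangle=8\int_<\big(G_{12|34}+G_{13|24}+G_{14|23}\big).
$$

By Eq. (4) and $G\ge0$,

$$
8\langle:\!A_J^2\!:\rangle\le16\int_<G_{14|23}\le\langle a_J^{\dagger2}a_J^2\rangle .
$$

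The difference $A_J^2-:\!A_J^2\!:$ is the one-body operator whose kernel is the operator square of the kernel of $A_J$. This kernel is bounded in modulus by $\mu_Jf(x)f(y)/4$. Since $\rho^{(1)}\ge0$ pointwise, its expectation is at most $\mu_J\langle a_J^\dagger a_J\rangle/4$. Comparison with Eq. (B1) gives

$$
8\langle A_J^2\rangle\le F(J). \tag{B3}
$$

### 3. Merging eight blocks

Split $J$ into eight consecutive intervals $J_1,\dots,J_8$. Write $a_j$, $A_j$ and $F_j$ for their associated quantities, and put $B=\sum_ja_j^2$. Operators belonging to different blocks commute. Equations (B2) and (B3) give

$$
\begin{aligned}
\langle BB^\dagger\rangle&\le\sum_jF_j-8\sum_{i\ne j}\langle A_iA_j\rangle\\
&=\sum_jF_j+8\sum_j\langle A_j^2\rangle-8\Big\langle\Big(\sum_jA_j\Big)^2\Big\rangle\ \le\ 2\sum_jF_j .
\end{aligned}\tag{B4}
$$

The $a_j$ annihilate orthogonal modes. Their Husimi function [25] is a probability distribution of complex amplitudes $\zeta_1,\dots,\zeta_8$ such that $\mathbb E|Q(\zeta)|^2=\langle Q(a)Q(a)^\dagger\rangle$ for every polynomial $Q$. Thus

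$$
F(J)=\mathbb E\Big|\sum_j\zeta_j\Big|^4,\qquad F_j=\mathbb E|\zeta_j|^4,\qquad\langle BB^\dagger\rangle=\mathbb E\Big|\sum_j\zeta_j^2\Big|^2 .
$$

Any eight complex numbers satisfy

$$
\Big|\sum_j\zeta_j\Big|^2\le4\Big(\sum_j|\zeta_j|^2+\Big|\sum_j\zeta_j^2\Big|\Big).
$$

To check this, rotate their common phase so that the sum is real. Then use $(\sum_j\operatorname{Re}\zeta_j)^2\le8\sum_j(\operatorname{Re}\zeta_j)^2$ and $2(\operatorname{Re}\zeta)^2=|\zeta|^2+\operatorname{Re}\zeta^2$.

Take the $L^2$ norm of this inequality with respect to the Husimi distribution. The first sum on the right is bounded by Cauchy–Schwarz, and the second by Eq. (B4). The result is

$$
F(J)\le16\big(\sqrt8+\sqrt2\big)^2\sum_jF_j=288\sum_jF_j . \tag{B5}
$$

For a fully coherent state the corresponding factor would be $8^3=512$.

### 4. Iteration

If $N_I<8$, then $\langle a_I^\dagger a_I\rangle\le N_I\le\frac43N_I^\theta$, and Eq. (2) holds. Otherwise, choose the integer $d\ge0$ for which $\nu=N_I/8^d$ lies in $[8,64)$.

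The measure $(f^2+\rho/N_I)\,dx$ on $I$ has total mass two and no atoms. Divide $I$ into $8^d$ consecutive intervals of equal mass. Each such interval $J$ has

$$
\mu_J=\frac{\eta}{8^d},\qquad N_J=(2-\eta)\nu
$$

for some $\eta\in[0,2]$. It follows that $\mu_J(N_J+2)\le(\nu+4)/8^d$.

The occupation of a single mode supported in $J$ cannot exceed $\hat N_J$. Therefore $\langle a_J^\dagger a_J\rangle\le\mu_JN_J$, and Eq. (7) gives $\langle a_J^{\dagger2}a_J^2\rangle\le\mu_J^2N_J^2$. By Eq. (B1),

$$
F(J)\le\mu_J^2(N_J+2)^2\le\frac{(\nu+4)^2}{8^{2d}} .
$$

Applying Eq. (B5) through $d$ generations yields

$$
F(I)\le288^d\cdot8^d\cdot\frac{(\nu+4)^2}{8^{2d}}=36^d(\nu+4)^2 .
$$

On the other hand, Jensen's inequality for the Husimi distribution gives $F(I)\ge\langle a_Ia_I^\dagger\rangle^2\ge\langle a_I^\dagger a_I\rangle^2$. Since $6^d=(N_I/\nu)^\theta$, we conclude that

$$
\langle a_I^\dagger a_I\rangle\le(\nu+4)\,\nu^{-\theta}N_I^\theta .
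$$

The prefactor is convex in $\ln\nu$. It equals $2$ at $\nu=8$ and $17/9$ at $\nu=64$, so it is at most $2$ in between. This proves Theorem 1. ∎
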